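\documentclass[a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmAone}{Theorem A.1}
\newtheorem*{thmAtwo}{Theorem A.2}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{probA}{Problem A}
\newtheorem*{probB}{Problem B}
\setlist[enumerate]{label=\textup{(\textit{\alph*})},parsep=0pt}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{Invariant Subspaces for Integration and\\ Differentiation beyond Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{quotation}\small\noindent\textbf{Abstract.}
Let $g$ map the unit disc conformally onto a close-to-convex Jordan domain.
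We show that integration from an interior point, $T_gf=\int_a^wfg'$, has only
the evident invariant subspaces in $H^p$, $0<p<\infty$. No regularity of the
boundary is assumed. We also treat integration from a boundary point, and the
residual subspaces of $f\mapsto f'/g'$ on $A^\infty$, for a class of domains
which includes all smooth ones of boundary rotation less than $4\pi$. The
constant $4\pi$ is best possible for all three problems. A conjecture of Avelin
on differentiation-invariant subspaces is disproved.
\end{quotation}

\section{Introduction}

Let $U$ be the unit disc, $T$ the unit circle, and $g$ a conformal map of $U$
onto a Jordan domain $\Omega$ with boundary $\Gamma$. We take up two problems
studied by Avelin \cite{Av}.

\begin{probA}
Given $a\in\bar U$, find the invariant subspaces in $H^p$ of
\[
(T_gf)(w)=\int_a^wf(\zeta)g'(\zeta)\,d\zeta .
\]
\end{probA}

\begin{probB}
Let $\Gamma$ be $C^\infty$, and let $A^\infty$ be the Fr\'echet space of
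functions whose derivatives of all orders lie in the disc algebra $A$. Find the
invariant subspaces in $A^\infty$ of $D_gf=f'/g'$.
\end{probB}

Invariant subspaces are understood to be closed, nonzero and proper. A
$D_g$-invariant subspace is \emph{residual} if $D_g-\lambda I$ maps it
bijectively onto itself for every $\lambda\in\C$. For $a\in T$ we say that $T_g$
is \emph{defined on $H^p$} if $\int_0^{ra}fg'$ has a limit as $r\to1$ for each
$f\in H^p$. We write $A_a^\infty$ for the functions in $A^\infty$ that are flat
at $a$ (vanish there with all derivatives), and
\[
B_a(w)=\frac{w-a}{1-\bar aw}\quad(a\in U),\qquad
S_a^t(w)=\exp\Big\{-t\,\frac{a+w}{a-w}\Big\}\quad(a\in T).
\]

Problem A for $g(w)=w$ was settled by Aleman and Korenblum \cite{AK2}, who also
found the residual subspaces of $C^\infty$ on an interval \cite{AK1}. Avelin
\cite{Av} proved that the subspaces $B_a^nH^p$ are the only invariant ones when
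$a\in U$ and $\Omega$ is convex, using a theorem on Fock-type spaces from
\cite{ABBH}. When $\Gamma$ is sufficiently smooth and has positive curvature, he
showed that the only invariant subspaces for $a\in T$ and $p\ge1$ are the
$S_a^tH^p$, and that the only residual ones are the $S_a^tA_a^\infty$. He left
nonconvex domains open. A much older related result is due to Wigley \cite{W}:
on a domain starlike about $0$, every holomorphic $f$ with $f(0)\ne0$ is
invertible for the Duhamel product. That product is not available on other
domains.

Two half-lines \emph{cross} if they are not parallel and have a common point
which is an endpoint of neither. We call $\Omega$ \emph{close-to-convex} if
$\C\setminus\Omega$ is a union of closed half-lines no two of which cross. By
Lewandowski's theorem \cite{Lw} this agrees with Kaplan's definition \cite{K},
namely $\re(g'/h')>0$ for some convex conformal map $h$. Domains that are
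starlike about some point, or convex in one direction, are close-to-convex. Our
main result is the following.

\begin{thmAone}
Let $\Omega$ be a close-to-convex Jordan domain, $a\in U$, and $0<p<\infty$. The
$T_g$-invariant subspaces of $H^p$ are exactly the spaces $B_a^nH^p$,
$n=1,2,3,\dots$.
\end{thmAone}

The word ``Jordan'' cannot be omitted. A disc with a radial slit is starlike,
but the polynomials in the corresponding $g$ are not dense in $H^p$.

Write $\ip ez=\re\bar ez$. Call a unit vector $e$ \emph{unimodal} if
$\{z\in\Omega:\ip ez>t\}$ is connected for every $t$, and consider the condition
\begin{equation}\tag{U}
\text{the unimodal vectors do not all lie in one closed half-circle.}
\end{equation}
It holds if $\Omega$ is convex in two nonparallel directions. In particular,
every bounded convex domain is a Lipschitz domain satisfying (U).

\begin{thmAtwo}
Let $\Omega$ be a Lipschitz domain satisfying \textup{(U)}, let $a\in T$, and let
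$0<p<\infty$ be such that $T_g$ is defined on $H^p$. The $T_g$-invariant
subspaces of $H^p$ are exactly the spaces $S_a^tH^p$, $t>0$.
\end{thmAtwo}

The hypothesis on $p$ holds for all large $p$, and for all $p\ge1$ if $g'$ is
bounded.

\begin{thmB}
Let $\Omega$ be a $C^\infty$ Jordan domain satisfying \textup{(U)}. The
$D_g$-residual subspaces of $A^\infty$ are exactly the spaces $S_a^tA_a^\infty$,
$a\in T$, $t\ge0$.
\end{thmB}

It is natural to expect these theorems to hold for every smooth Jordan domain.
They do not. Let $\kappa(\Omega)$ be the \emph{boundary rotation} of a smooth
domain, that is, the total absolute curvature of $\Gamma$. It equals $2\pi$
exactly when $\Omega$ is convex.

\begin{thmC}
For each $\epsilon>0$ there is a $C^\infty$ Jordan domain $\Omega$ with
$\kappa(\Omega)<4\pi+\epsilon$ for which the conclusions of Theorem A.1 (for some
$a\in U$ and all $p$), Theorem A.2 (for some $a\in T$ and all $p\ge1$), and
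Theorem B are all false.
\end{thmC}

This makes the positive results sharp in the following sense. By Kaplan's
criterion \cite{K}, a smooth domain is close-to-convex if its tangent never turns
backward by more than $\pi$. The backward turn is at most
$(\kappa(\Omega)-2\pi)/2$. Hence Theorem A.1 applies when
$\kappa(\Omega)\le4\pi$, and neither $4\pi$ nor Kaplan's constant $\pi$ can be
increased. Next, $\kappa(\Omega)$ is the integral over $|e|=1$ of the number of
local maxima of $\ip ez$ on $\Gamma$ \cite{M}. If $\kappa(\Omega)<4\pi$, this
number is $1$ on a set of positive measure, and for $e$ in that set both $e$ and
$-e$ are unimodal. So (U) holds, and $4\pi$ is the threshold for Theorems A.2 and
B too.

We do not know whether Theorems A.2 and B hold for all smooth close-to-convex
domains, or even for all those with $\kappa(\Omega)=4\pi$. Problem B also remains
open for subspaces that are not residual, but we show that the description
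conjectured in \cite{Av} is false.

Theorems A.2 and B develop the method of \cite{AK2} and \cite{Av}, which rests on
the logarithmic derivative of a Laplace transform. The new point is that
estimates in finitely many directions suffice. Theorem A.1 needs a different
argument. If a measure annihilates the orbit of a function, the growth of its
Laplace transform in any direction must be matched by a part of the measure
lying behind one of the half-lines. Because the half-lines do not cross, a
certain area changes monotonically as the direction turns, and this forces the
transform to have exponential type zero.

Section \ref{s:ex} contains the examples, including Theorem C. Theorem A.1 is
reduced to a growth estimate in Section \ref{s:int}. Theorems A.2 and B are
proved in Section \ref{s:bd}, and the growth estimate in Section \ref{s:est}.

\section{Examples of Invariant Subspaces}\label{s:ex}

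We transfer functions between $U$ and $\Omega$ by means of $g$ without changing
their names. Then $D_g$ becomes $D=d/dz$, and $T_g$ becomes integration $V$ from
$g(a)$, with
\begin{equation}\label{e:Vn}
(V^{n+1}f)(z)=\frac1{n!}\int_{g(a)}^z(z-\zeta)^nf(\zeta)\,d\zeta .
\end{equation}
Let $A^m(\Omega)$ consist of the holomorphic functions whose derivatives up to
order $m$ are continuous on $\bar\Omega$, and put $A(\Omega)=A^0(\Omega)$. By
Walsh's theorem the polynomials are dense in $A(\Omega)$. If $\Omega$ is
Lipschitz, then
\begin{equation}\label{e:hol}
|g'(w)|\le C(1-|w|)^{\alpha-1}
\end{equation}
for some $\alpha>0$; see \cite[Chapter 5]{P}. In that case points of $\bar\Omega$
are joined by paths of bounded length. So the polynomials are dense in each
$A^m(\Omega)$, and on this space the series
$R_\lambda=\sum_{n\ge0}\lambda^nV^{n+1}$ converges to a right inverse of
$D-\lambda$.

If $a\in U$, then $T_g$ is bounded on $H^p$, $0<p<\infty$, for every bounded
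holomorphic symbol $g$ \cite{AC}, and it clearly preserves $B_a^nH^p$. If
$\Gamma$ is $C^\infty$, then $\log g'\in A^\infty$ \cite[Theorem 3.6]{P}, so
$A^\infty$ is identified with $A^\infty(\Omega)$, and the spaces
$S_a^tA_a^\infty$ are residual by \cite[Proposition 2.4]{Av}. The next lemma
supplies the remaining invariance. It adapts Proposition 2.2 and Lemma 4.5 of
\cite{Av}.

\begin{lem}\label{l:easy}
Let $\Omega$ be Lipschitz and $a\in T$. In \textup{(\textit b)} and
\textup{(\textit c)}, assume that $T_g$ is defined on $H^p$.
\begin{enumerate}
\item If $f\in A$, $b\in\bar U\setminus\{a\}$, and $(T_g^nf)(b)=0$ for all
$n\ge1$, then $f=0$.
\item $T_g$ is bounded on $H^p$, and $T_g^kH^p\subset A$ for some $k$.
\item For $f\in H^p$ and $t\ge0$, we have $f\in S_a^tH^p$ if and only if
$T_gf\in S_a^tH^p$.
\end{enumerate}
\end{lem}

\begin{proof}
(\textit a) The image of the hyperbolic geodesic from $a$ to $b$ is a rectifiable
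Jordan arc. By \eqref{e:Vn}, the measure $f\,dz$ on it annihilates the
polynomials. These are dense in the continuous functions on the arc, so $f=0$.

(\textit b) $T_g$ differs from integration from $0$ by a linear functional, which
is continuous by the Banach--Steinhaus theorem. Functions in $H^p$ are
$O((1-|w|)^{-1/p})$. By \eqref{e:hol}, each application of $T_g$ improves the
exponent by $\alpha$, until the functions become H\"older continuous.

(\textit c) Let $t>0$. A function $f\in H^p$ is divisible by $S_a^t$ if and only
if
\begin{equation}\label{e:rad}
\limsup_{r\to1}\,(1-r)\log|f(ra)|\le-2t .
\end{equation}
This is \cite[Lemma 3.1]{AK2}; it extends to $p<1$ because outer factors do not
affect the left side. Integration along the radius preserves \eqref{e:rad}.
Conversely, let $T_gf\in S_a^tH^p$. On the disc $|w-ra|\le(1-r)^2$ we have
$|T_gf|\le C(1-r)^{-1/p}e^{-2t/(1-r)}$. Cauchy's estimate and Koebe's inequality
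$|g'(ra)|\ge c(1-r)$ now give \eqref{e:rad} for $f$.
\end{proof}

The counterexample uses a function whose jumps are translates of itself, a
pattern familiar from \'Ecalle's resurgent functions \cite{E}. Let $\mathscr F$
be the space of functions $u$, holomorphic in the plane slit along
$(-\infty,-1]$ and $[1,\infty)$, such that for both choices of sign
\begin{equation}\label{e:F}
u(z)\mp\frac1{2\pi i}\,u(z\mp1)\log(1\mp z)
\end{equation}
extends holomorphically to the disc $|z\mp1|<1/4$. The logarithm is the principal
one, and here $V$ is integration from $0$.

\begin{lem}\label{l:F}
$V\mathscr F\subset\mathscr F$, and some $u\in\mathscr F$ has $u(0)\ne0$ and at
most logarithmic growth on bounded sets.
\end{lem}

\begin{proof}
Replace $u$ by $Vu$ in \eqref{e:F} and differentiate. The result is \eqref{e:F}
plus a multiple of $(Vu)(z\mp1)/(z\mp1)$, which is holomorphic because
$(Vu)(0)=0$. This proves the first claim.

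In the equation
\[
u(z)=1+\frac1{2\pi i}\int_{-1/4}^{1/4}\frac{u(t)\,dt}{z-t-\operatorname{sgn}t}
\]
the integral operator has norm at most $1/(3\pi)$ on $C[-1/4,1/4]$. So there is a
solution, with $|u-1|<1$ on the interval. The equation extends $u$
holomorphically off $[1,5/4]\cup[-5/4,-1]$, with at most logarithmic growth at
the four endpoints. Writing $u(t)=u(z\mp1)+(u(t)-u(z\mp1))$ in the two halves of
the integral shows that $u\in\mathscr F$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Fix a large $\ell$. Let
\[
P_+=\Big\{x+iy:\ 0\le y<\ell+1,\ \Big|x-\frac98+\frac{5y}{8\ell}\Big|<\frac18\Big\},
\]
and let $P_-$ be its mirror image in the imaginary axis. The set
\[
\Delta=\{\im z<0\}\cup\{|z|<1/4\}\cup P_+\cup P_-
\]
is a simply connected domain. By \eqref{e:F}, every $u\in\mathscr F$ continues
from the lower half-plane to a function $\tilde u$ on $\Delta$, and
$\tilde u(z)=u(z)+u(z\mp1)$ in the interior of $P_\pm$. Hence
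$\tilde u(b)=\tilde u(b+1)$ whenever $b\in P_-$ and $b+1\in P_+$. Taking $u$ from
Lemma \ref{l:F}, we obtain for all such $b$
\begin{equation}\label{e:bb}
(V^n\tilde u)(b)=(V^n\tilde u)(b+1)\qquad(n\ge0).
\end{equation}

For small $\eta>0$, the polygonal arc with vertices
\[
-\tfrac12+i\ell,\quad-\tfrac98-i\eta,\quad0,\quad\tfrac98-i\eta,\quad\tfrac12+i\ell
\]
lies in $\Delta$ and has total curvature $\pi+O(\eta+1/\ell)$. Round its corners
symmetrically, take a thin tube around it with smooth convex caps, and move the
tube up until its lower edge passes through $0$. We get a $C^\infty$ Jordan
domain $\Omega$ with $\kappa(\Omega)=4\pi+O(\eta+1/\ell)$ and
\[
0\in\Gamma,\qquad\bar\Omega\subset\Delta\cap\Sigma,\qquad
\Sigma=\{z:\im z\ge-|\re z|\}.
\]
It contains a pair of points $b\in P_-$ and $b+1\in P_+$, and it contains $it$
for small $t>0$.

If $g(a)=0$, the orbit of $\tilde u$ spans an invariant subspace of $H^p$ whose
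members agree at $b$ and $b+1$. If $g(a)=z_1\in\Omega$ is close to $0$, the same
is true of the orbit of $\tilde u(z-z_1)$. The subspaces listed in Theorems A.1,
A.2 and B all separate $b$ from $b+1$, so the first two assertions follow.

Let $\mathscr Y$ consist of those $v\in A^\infty(\Omega)$, flat at $0$, for which
each of the functions $D^nv$ and $V^nv$, $n\ge0$, agrees at $b$ and $b+1$. This
closed subspace is preserved by $D$ and $V$, and $R_\lambda$ inverts $D-\lambda$
on it. It remains to show that $\mathscr Y\ne0$.

For a polynomial $q$, put
\[
(q*\tilde u)(z)=\int_0^zq(z-\zeta)\tilde u(\zeta)\,d\zeta\qquad(z\in\bar\Omega).
\]
If $z\notin P_\pm$, integrate along $[0,z]$. If $z\in P_\pm$, go through the lower
half-plane to $\pm9/8$ and then straight to $z$. On these paths $z-\zeta$ stays
in a compact sector $\Sigma'=\Sigma\cap\{|z|\le C\}$, and
$\int|\tilde u|\,|d\zeta|$ is bounded. By Walsh's theorem, $q\mapsto q*\tilde u$
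therefore extends to a bounded map from the functions continuous on $\Sigma'$ and
holomorphic inside it to $A(\Omega)$. The extension commutes with $V$. By
\eqref{e:Vn} and \eqref{e:bb}, all functions in its range vanish at $0$ and agree
at $b$ and $b+1$.

The function $\theta(z)=\exp(-(-iz)^{-1/2})$ is smooth on $\Sigma'$ and flat at
$0$, so $\theta=V^n\theta^{(n)}$ for every $n$. It follows that
$\theta*\tilde u\in\mathscr Y$. Since $\theta(it)>0$ and $u(0)\ne0$, we have
$(\theta*\tilde u)(it)\ne0$ for small $t>0$.
\end{proof}

The conjecture of \cite{Av} asserts that a $D_g$-invariant subspace which
contains no eigenvector $e^{\lambda g}$ is an ideal of $A^\infty$. It fails even
for $g(w)=w$.

\begin{prop}
If $\Gamma$ is $C^\infty$, then
\[
\{f\in A_i^\infty:(D_g^nf)(1)=(D_g^nf)(-1)\text{ for all }n\ge0\}
\]
is $D_g$-invariant, contains no $e^{\lambda g}$, and is not an ideal.
\end{prop}

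\begin{proof}
For $b\in T$, the function $\theta_b(w)=\exp(-(1-\bar bw)^{-1/2})$ lies in
$A_b^\infty$ and has no other zero in $\bar U$. So there are polynomials
$q_1,q_2$ for which $\varphi=q_1\theta_i+q_2\theta_1\theta_{-1}$ has no zero in
$\bar U$. Then $f=q_1\theta_i/\varphi$ is flat at $i$, and $1-f$ is flat at
$\pm1$. Thus $f$ belongs to the subspace but $wf$ does not. The other claims are
clear.
\end{proof}

\section{Integration from an Interior Point}\label{s:int}

Let $\Omega$ be a close-to-convex Jordan domain. After an automorphism of $U$ and
an affine change of $g$, we may assume that $a=0$, $g(0)=0$, and $|z|<1$ on
$\bar\Omega$. Put $d=\operatorname{dist}(0,\Gamma)$.

A unit vector $e$ determines coordinates by $x(z)+iy(z)=i\bar ez$, in which $e$
points upward and $y(z)=\ip ez$. We always write $\lambda=r\bar e$ with $r>0$, so
that $|e^{\lambda z}|=\exp(ry(z))$. The half-line $\{te:t\ge0\}$ is denoted by
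$L$.

Fix $f\in H^p$ with a zero of exact order $k\ge0$ at $0$, and put
\[
F_\lambda(z)=\int_0^ze^{-\lambda\zeta}f(\zeta)\,d\zeta,
\qquad\text{so that}\qquad
e^{\lambda z}F_\lambda=\sum_{n\ge0}\lambda^nV^{n+1}f .
\]
For $z_0=de/2$ we have, uniformly in $e$,
\begin{equation}\label{e:watson}
F_\lambda(z_0)=f^{(k)}(0)\lambda^{-k-1}(1+o(1))\qquad(r\to\infty).
\end{equation}
Let $\chi_\tau(z)=g(\tau g^{-1}(z))$ for $0<\tau<1$.

\begin{lem}\label{l:M}
There is a function $M\ge1$ in $L^p(T)$ with the following properties.
\begin{enumerate}
\item $|V^nf|\le C^{n+1}M/n!$ almost everywhere, for $n\ge0$.
\item If $\epsilon>0$ and $\tau$ is close enough to $1$, then almost everywhere
\[
|F_\lambda-F_\lambda\circ\chi_\tau|\le C_{\epsilon,\tau}\,M\exp(r(\epsilon-y))
\qquad(\lambda\in\C).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Countably many functions in $L^p$ are dominated, up to constants, by a single
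one. So we may treat (\textit a) and each $\epsilon$ separately. Expanding
$(z-\zeta)^n$ in \eqref{e:Vn} gives $\|V^nf\|_p\le C^{n+1}/n!$, and (\textit a)
follows.

For (\textit b), cover $T$ by finitely many arcs
$I=T\cap\{|w-w_0|<\delta/2\}$, where $w_0\in T$ and $\delta$ is so small that each
$W=U\cap\{|w-w_0|<\delta\}$ has $\operatorname{diam}g(W)\le\eta=\epsilon/3$. Let
$\omega$ map $U$ conformally onto $W$, let $z_1=g(\omega(0))$, and put
\[
f_n(z)=\int_{z_1}^z(\zeta-z_1)^nf(\zeta)\,d\zeta .
\]
The operator $T_{g\circ\omega}$ is bounded on $H^p$, we have
$f\circ\omega\in H^p$, and $\omega^{-1}$ extends conformally across $\bar I$.
Therefore $\|f_n\|_{L^p(I)}\le C\eta^n$, and $M_I=\sum(2\eta)^{-n}|f_n|$ belongs
to $L^p(I)$. On $I$,
\[
|F_\lambda(z)-F_\lambda(z_1)|
=\Big|e^{-\lambda z_1}\sum_n\frac{(-\lambda)^n}{n!}f_n(z)\Big|
\le M_I\exp(r(\epsilon-y(z))).
\]
If $\tau\bar I\subset W$, then $F_\lambda\circ\chi_\tau-F_\lambda(z_1)$ satisfies
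the same estimate with a constant in place of $M_I$, by integration within a
compact subset of $W$.
\end{proof}

Let $\mu$ be an absolutely continuous complex measure on $T$, transferred to
$\Gamma$, such that
\begin{equation}\label{e:mu}
\int M\,d|\mu|<\infty,\qquad\int V^nf\,d\mu=0\quad(n\ge0).
\end{equation}
By Lemma \ref{l:M}, $\int e^{\lambda z}F_\lambda\,d\mu=0$ for all $\lambda$. Put
$m_j=\int z^j\,d\mu$ and $\hat\mu(\lambda)=\int e^{\lambda z}d\mu$. We aim to show
that $m_j=0$ for $j\ge k$.

The Cauchy transform of $\mu$ may be unbounded near $\Gamma$, so we use a second
primitive of it. For $z\notin\bar\Omega$, let
\[
\psi(z)=\int\Big[(z-\zeta)\log\Big(1-\frac\zeta z\Big)+\zeta-\frac{\zeta^2}{2z}\Big]d\mu(\zeta),
\]
where the logarithm is continuous for $\zeta\in\bar\Omega$ and vanishes at
$\zeta=0$. Since a half-line from $z$ misses $\Omega$, its imaginary part is at
most $2\pi$ in modulus. Every $\zeta\in\bar\Omega$ other than a given boundary
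point can be joined to $0$ in $\bar\Omega$ avoiding that point. So the bounded
integrand has a limit as $z$ tends to any point of $\Gamma$, and $\psi$ extends
continuously to $\C\setminus\Omega$. By Walsh's theorem it is there a uniform
limit of polynomials in $1/z$, so Cauchy's theorem applies to paths that touch
$\Gamma$.

Near infinity, $\psi=\sum_{j\ge3}m_jz^{1-j}/(j(j-1))=O(z^{-2})$. Hence, for $v$
holomorphic near $\bar\Omega$ and a contour closely surrounding $\bar\Omega$,
\begin{equation}\label{e:rep}
\int v\,d\mu=\sum_{j=0}^2\frac{m_j}{j!}v^{(j)}(0)+\frac1{2\pi i}\oint v''\psi\,dz .
\end{equation}
In particular, $\hat\mu$ differs by a polynomial from $\lambda^2\Psi$, where
\[
\Psi(\lambda)=\frac1{2\pi i}\oint e^{\lambda z}\psi(z)\,dz .
\]
Suppose for now that $\Psi\ne0$, and let
$h(e)=\limsup_{r\to\infty}r^{-1}\log|\Psi(r\bar e)|$. By P\'olya's theorem
\cite[Lecture 9]{L}, $h$ is the support function of a compact convex set
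$K\subset\{|z|<1\}$, and the restriction of $\psi$ to $|z|\ge1$ continues to a
holomorphic function $\psi_1$ on $\C\setminus K$.

Let $X=\{c\notin\Omega:|c|\le1\}$. For $c\in X\setminus L$ define
\[
N(c,\lambda)=\int_c^\infty e^{\lambda(z-c)}\psi(z)\,dz .
\]
The path is to avoid $\Omega$, to end with a half-line on which $y$ does not
increase, and to cross $L$ equally often in both directions. The integral does
not depend on the choice of such a path. Changing the net number of crossings by
one changes it by $\pm2\pi ie^{-\lambda c}\Psi(\lambda)$.

\begin{prop}\label{p:key}
For every $e$,
\begin{equation}\label{e:key}
h(e)\le\limsup_{r\to\infty}\frac1r\log^+\sup_{c\in X\setminus L}|N(c,r\bar e)| .
\end{equation}
\end{prop}

\begin{proof}
Fix $e$ and $0<\epsilon<d/4$. Take $\tau$ as in Lemma \ref{l:M}, with
$|\chi_\tau(z)-z|<\epsilon$ on $\bar\Omega$. Approximate $\chi_\tau$ by a
polynomial $\chi$ with $\chi(0)=0$, so closely that $|\chi(z)-z|<\epsilon$ and the
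segments $[\chi(z),\chi_\tau(z)]$ lie in a compact subset of $\Omega$ for
$z\in\bar\Omega$. Choose a smooth Jordan curve $\gamma$ in $|z|<1$ which surrounds
$\bar\Omega$ and is transversal to $L$. We take it so close to $\Gamma$ that
$|\chi(z)-z|<\epsilon$ and $\chi(z)\in\Omega$ on the closed region $G$ it bounds.

The function $E=F_\lambda\circ\chi$ is holomorphic near $G$, with $E(0)=0$. For
$r\ge1$,
\begin{equation}\label{e:E}
|E'|+|E''|/r\le C\exp(r(\epsilon-y))\qquad\text{on }G .
\end{equation}
Put $v=e^{\lambda z}E$. Lemma \ref{l:M} and \eqref{e:mu} give
\[
\int v\,d\mu=\int e^{\lambda z}(E-F_\lambda)\,d\mu=O(e^{\epsilon r}).
\]
By \eqref{e:E}, the quantities $v'(0)$, $v''(0)$ and $v''-\lambda^2v$ are
$O(re^{\epsilon r})$. So \eqref{e:rep} yields
$\oint_\gamma v\psi\,dz=O(e^{\epsilon r})$.

On $\gamma\setminus L$, the function $e^{\lambda c}N(c,\lambda)$ has derivative
$-e^{\lambda c}\psi(c)$. It jumps by $2\pi i\Psi(\lambda)$ when $c$ crosses $L$
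from right to left. Integration by parts therefore gives
\[
\oint_\gamma v\psi\,dz=\oint_\gamma e^{\lambda c}N(c,\lambda)E'(c)\,dc
+2\pi i\,\Psi(\lambda)\int_{L\cap G}E'(z)\,dz .
\]
The last integral arises as the alternating sum of the values of $E$ at the
crossings. By \eqref{e:E} it equals $E(z_0)+O(e^{-dr/4})$, and
$E(z_0)=F_\lambda(z_0)+O(e^{-dr/4})$. By \eqref{e:watson}, its modulus exceeds
$r^{-k-2}$ for large $r$. Thus
\[
|\Psi(\lambda)|\le Cr^{k+2}e^{\epsilon r}\Big(1+\sup_c|N(c,\lambda)|\Big),
\]
and we let $\epsilon\to0$.
\end{proof}

We prove in Theorem \ref{t:zero} below that \eqref{e:key} implies $h\le0$.
Granting this, we can finish the argument.

\begin{proof}[Proof of Theorem A.1]
Whether or not $\Psi=0$, the function $\hat\mu$ has exponential type zero. So
$\phi(z)=\sum m_jz^{-j-1}$ converges for $z\ne0$, and
\begin{equation}\label{e:loc}
\int v\,d\mu=\frac1{2\pi i}\oint_{|z|=d/2}v\phi\,dz
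\end{equation}
for polynomials $v$. The formula extends to $A$ by uniform approximation and to
$H^\infty$ by dilation. It then extends to all $v\in H^p$ with $|v|\le CM$:
multiply $v$ by the outer function of modulus $\min(1,n/M)$ and use dominated
convergence along a subsequence.

Take $v=e^{\lambda z}F_\lambda$. For $|z|=d/2$, integration along the chord from
$z_0$ to $z$ gives $v(z)=e^{\lambda z}F_\lambda(z_0)+O(1)$, uniformly in
$\lambda$. Hence $\hat\mu(\lambda)F_\lambda(z_0)=O(1)$, and $\hat\mu$ is a
polynomial by \eqref{e:watson}. If it had degree $j\ge k$, then \eqref{e:loc}
would give $\int V^{j-k}f\,d\mu=m_jf^{(k)}(0)/j!\ne0$. So $m_j=0$ for all
$j\ge k$.

Let $\mathscr X=L^p(T)$ if $p\ge1$ and $\mathscr X=L^1(T,M^{p-1}|dw|)$ if $p<1$.
This Banach space contains $M$ and embeds continuously in $L^p(T)$, by H\"older's
inequality. Each bounded functional on it is an absolutely continuous measure
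with $\int M\,d|\mu|<\infty$. By what we have proved and the Hahn--Banach
theorem, the powers $g^j$, $j\ge k$, lie in the closed span of the $T_g^nf$ in
$\mathscr X$, and hence in $H^p$. These powers span a dense subspace of $w^kH^p$.

Given an invariant subspace $Y$, apply this to an $f\in Y$ of least order $k$ at
$0$. We get $Y=w^kH^p$.
\end{proof}

\section{Integration from a Boundary Point and Differentiation}\label{s:bd}

Here $\Omega$ is a Lipschitz domain satisfying (U). Both theorems come from the
following statement. The use of a primitive based at a highest point of
$\bar\Omega$ is taken from \cite[Section 5]{Av}.

\begin{thm}\label{t:mult}
Let $\mu$ be a bounded functional on $A^m(\Omega)$ and let
$f\in A^{2m+1}(\Omega)$. Suppose $\lambda\mapsto u_\lambda$ is an entire
$A^m(\Omega)$-valued function with $(D-\lambda)u_\lambda=f$ and
$\mu(u_\lambda)=0$ for all $\lambda$. Then $\mu(zu_\lambda)=0$ for all $\lambda$.
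\end{thm}

\begin{proof}
We may assume $\mu\ne0$. Then $\hat\mu(\lambda)=\mu(e^{\lambda z})$ is a nonzero
entire function of exponential type. Put $G(\lambda)=\mu(zu_\lambda)$. Any
solution $s \in A^m(\Omega)$ of $(D-\lambda)s=f$ differs from $u_\lambda$ by a
multiple of $e^{\lambda z}$. Eliminating the multiple, we find
\begin{equation}\label{e:G}
G(\lambda)=\mu(zs)-\mu(s)\,\hat\mu'(\lambda)/\hat\mu(\lambda).
\end{equation}
The choice $s=R_\lambda f$ exhibits the entire function $G$ as a quotient of
functions of exponential type, so $G$ has exponential type.

Let $e$ be unimodal, let $z_e$ maximize $y$ on $\bar\Omega$, and put
\[
(S_\lambda v)(z)=\int_{z_e}^ze^{\lambda(z-\zeta)}v(\zeta)\,d\zeta .
\]
If $z\in\Omega$ and $t<y(z)$, then $\Omega\cap\{y>t\}$ is a Jordan domain whose
perimeter is at most twice that of $\Omega$. Go straight up from $z$ to its
boundary and follow the boundary to $z_e$. This is a path of bounded length on
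which $y\ge t$. Letting $t\to y(z)$, we see that $S_\lambda$ is uniformly bounded
on $A(\Omega)$ for $\lambda$ within distance $1$ of the half-line
$\mathbb R_+\bar e$. Since $DS_\lambda=I+\lambda S_\lambda$, the solution
\[
s=-\sum_{j=0}^m\lambda^{-j-1}D^jf+\lambda^{-m-1}S_\lambda D^{m+1}f
\]
has norm $O(1/|\lambda|)$ in $A^m(\Omega)$ for such $\lambda$.

Let $\Pi_r$ be the $1$-neighborhood of the segment $[r\bar e,2r\bar e]$, with $r$
large. By Hadamard's theorem,
\[
\frac{\hat\mu'(\lambda)}{\hat\mu(\lambda)}=c+\frac j\lambda
+\sum_n\Big(\frac1{\lambda-\lambda_n}+\frac1{\lambda_n}\Big).
\]
There are $O(r)$ zeros with $|\lambda_n|\le5r$. For each of them
$\iint_{\Pi_r}|\lambda-\lambda_n|^{-1}=O(\log r)$, and the sum of their reciprocal
moduli is $O(\log r)$. The remaining terms have bounded sum on $\Pi_r$. Therefore
$\iint_{\Pi_r}|\hat\mu'/\hat\mu|=O(r\log r)$, and \eqref{e:G} gives
\begin{equation}\label{e:area}
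\iint_{\Pi_r}|G|=O(\log r).
\end{equation}

By the mean value inequality, $G(r\bar e)=O(\log r)$. By (U), finitely many such
half-lines divide the plane into sectors of opening less than $\pi$. The
Phragm\'en--Lindel\"of principle now shows that $G$ is constant. Since $\Pi_r$ has
area at least $2r$, the constant is $0$ by \eqref{e:area}.
\end{proof}

\begin{proof}[Proof of Theorem A.2]
The spaces $S_a^tH^p$ are invariant by Lemma \ref{l:easy}. Let $Y$ be any
invariant subspace, take $k$ from that lemma, and let $Y_0$ be the closure of
$V^{k+2}Y$ in $A(\Omega)$. Then $Y_0$ is a nonzero subspace of $Y$ with
$VY_0\subset Y_0$.

If $f\in V^{k+1}Y$, then $f\in A^1(\Omega)$ and $R_\lambda f\in Y_0$. Apply
Theorem \ref{t:mult} with $m=0$ and $u_\lambda=R_\lambda f$ to each functional
annihilating $Y_0$. At $\lambda=0$ it gives $zVf\in Y_0$. So $zY_0\subset Y_0$,
and $Y_0$ is an ideal of $A$. By Beurling's theorem its closure in $H^p$ is
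$\Theta H^p$ for an inner function $\Theta$, and $\Theta H^p\subset Y$.

Every function in $Y_0$ vanishes at the zeros and boundary singularities of
$\Theta$. By Lemma \ref{l:easy}(\textit a), the only possible such point is $a$,
so we may take $\Theta=S_a^t$ with $t\ge0$. Since $V^{k+2}Y\subset S_a^tH^p$,
Lemma \ref{l:easy}(\textit c) gives $Y\subset S_a^tH^p$. Hence $Y=S_a^tH^p$, and
$t>0$ because $Y$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mathscr Y\subset A^\infty(\Omega)$ be residual and let $u\in\mathscr Y$. Put
$f=Du$, and let $u_\lambda\in\mathscr Y$ solve $(D-\lambda)u_\lambda=f$, so that
$u_0=u$. No $e^{\lambda_0z}$ lies in $\mathscr Y$, so for each $\lambda_0$ some
functional $\mu_0$ annihilating $\mathscr Y$ has $\hat\mu_0(\lambda_0)\ne0$. Near
$\lambda_0$,
\[
u_\lambda=R_\lambda f-\frac{\mu_0(R_\lambda f)}{\hat\mu_0(\lambda)}\,e^{\lambda z},
\]
with any fixed base point for $R_\lambda$. Thus $u_\lambda$ is entire in
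$\lambda$. Every continuous functional on $A^\infty(\Omega)$ extends to some
$A^m(\Omega)$, so Theorem \ref{t:mult} gives $zu\in\mathscr Y$. Hence $\mathscr Y$
is a closed ideal.

We use the structure theorem of Taylor and Williams \cite{TW}. Let $Z_n$ be the
set of points of $\bar U$ at which all members of a nonzero closed ideal of
$A^\infty$ vanish with their first $n$ derivatives. Let $S$ be the greatest common
divisor of their singular inner factors. Then the ideal equals
\[
S\cdot\{v\in A^\infty:v^{(n)}=0\text{ on }Z_n\text{ for all }n\},
\]
and the singularities of $S$ lie in $Z_0$.

For $\mathscr Y$, invariance under $D$ makes all the $Z_n$ equal, so they lie in
$T$. They are nonempty because $\mathscr Y$ is proper. Take $a\in Z_0$.
Integration from $a$ inverts $D$ on $\mathscr Y$ and so preserves $\mathscr Y$. By
Lemma \ref{l:easy}(\textit a), $Z_0=\{a\}$. Therefore
$\mathscr Y=S_a^tA_a^\infty$ for some $t\ge0$.
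\end{proof}

\section{A Growth Estimate}\label{s:est}

We return to the setting of Section \ref{s:int}, with $\Psi\ne0$. It remains to
prove the following.

\begin{thm}\label{t:zero}
If \eqref{e:key} holds for every $e$, then $h\le0$.
\end{thm}

By a \emph{ray} $\rho=(c,u)$ we mean a half-line $\{c+tu:t\ge0\}$ which misses
$\Omega$, with $c\in X$ and $|u|=1$. The rays form a compact set, and they all
avoid the disc $|z|<d$.

We assign a ray to each $c\in X$. If $tc\notin\Omega$ for all $t>1$, we take the
radial ray $(c,c/|c|)$. Otherwise we take the part beyond $c$ of one of the
noncrossing half-lines that make up $\C\setminus\Omega$. Let $\mathscr R_0$ be the
set of rays of the second kind, and let $\mathscr R$ be its closure. Crossing is
an open condition, so no two rays in $\mathscr R$ cross.

For any ray $\rho$ and any $e$ with $y(u)\ge0$, put
\[
\nu_\rho^\pm(\lambda)=\int e^{\lambda(z-c)}\psi(z)\,dz .
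\]
The path runs from $c$ to $c+2u$, then along the circle $|z-c|=2$ to $c-2u$, and
then to infinity in the direction $-u$. The semicircle is clockwise for $\nu^+$
and counterclockwise for $\nu^-$. These functions are holomorphic for
$\re\lambda u>0$, and $|\nu_\rho^\pm(\lambda)|\le Ce^{2r}$. Define
\[
h^\pm(\rho,e)=\limsup_{(\rho',e',r)\to(\rho,e,\infty)}
\frac1r\log^+|\nu_{\rho'}^\pm(r\bar e')| ,
\]
where $\ip{e'}{u'}\ge0$. The functions $h^\pm$ are upper semicontinuous.

\begin{lem}\label{l:nu}\hfill
\begin{enumerate}
\item $h^\pm(\rho,\pm iu)=0$.
\item If $y(u)>0$, there is a point $q$ with $\ip{\pm iu}q\le0$ such that
$h^\pm(\rho,e')\ge\ip{e'}q$ whenever $\ip{e'}u>0$, with equality for $e'=e$.
\item For each $\epsilon>0$, uniformly in $\rho$ and $e$,
\[
|\nu^\pm_\rho(\lambda)|\le C_\epsilon\big(1+\exp(r(h(e)+\epsilon-y(c)))\big).
\]
Consequently $h^\pm(\rho,e)\le\max(0,h(e)-y(c))$.
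\end{enumerate}
\end{lem}

\begin{proof}
(\textit a) The path of $\nu^\pm_\rho$ lies in the half-plane
$\ip{\pm iu}{z-c}\le0$. Hence
$|\nu_\rho^\pm(r\bar e)|\le C\exp(2r|e\mp iu|)$.

(\textit b) Take $e_1,e_2$ with $\ip{e_j}u>0$. For all $\rho'$ near $\rho$, the
function $\nu^\pm_{\rho'}(r\bar e_j)$ is bounded by
$C\exp(r(h^\pm(\rho,e_j)+\epsilon))$ with a single constant. Apply the
Phragm\'en--Lindel\"of principle in the sector between these two directions. It
shows that $h^\pm(\rho,\cdot)$, extended to be positively homogeneous, is convex
on the open half-plane. Let $q$ be a subgradient at $e$. Letting $e'\to\pm iu$ and
using (\textit a) gives $\ip{\pm iu}q\le0$.

(\textit c) We claim that $\psi=\psi_1$ on the part of $\rho$ where $y>h(e)$. Join
a point of this part, along $\rho$, to a point with $|z|>1$. The exterior
conformal map of the Jordan domain $\Omega$ extends to a homeomorphism of the
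closures. So an arbitrarily small displacement moves this segment into
$\C\setminus\bar\Omega$, still within $y>h(e)$. On the displaced arc
$\psi=\psi_1$ by the identity theorem, and the claim follows by continuity.

Put $t=\max(h(e)+\epsilon,y(c))$. The part of the path where $y>t$ is empty or a
single arc, and $\psi=\psi_1$ on it. Replace this arc by its chord. Since $\psi_1$
is bounded at distance at least $\epsilon$ from $K$, the estimate follows.
\end{proof}

For a vector $z$ with $y(z)>0$, write $s(z)=x(z)/y(z)$. This quantity increases as
$z$ turns clockwise, so inequalities between values of $s$ are unaffected by a
small change of $e$. Since rays in $\mathscr R$ do not cross, we have the
following.
\begin{equation}\label{e:N}
\begin{gathered}
\text{If $\rho,\rho'\in\mathscr R$ point upward and $\rho$ meets the line $y=0$}\\
\text{strictly to the left of where $\rho'$ does, then $s(u)\le s(u')$.}
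\end{gathered}
\end{equation}

Call $(\rho,e)$ a \emph{right pair} if $\rho\in\mathscr R$, $y(c)\le0<y(u)$, and
$\rho$ meets the line $y=0$ at a point with $x>0$. Its \emph{weight} is
$h^+(\rho,e)$. \emph{Left pairs} are defined with $x<0$, and their weight is
$h^-(\rho,e)$. Since $|c|\le1$ and $\rho$ avoids the disc $|z|<d$, a right pair
satisfies
\begin{equation}\label{e:slope}
s(u)\ge-1/d .
\end{equation}
So a limit of right pairs is either a right pair or has $e=iu$. By Lemma
\ref{l:nu}(\textit a), the right pairs of weight at least $\delta$ form a compact
set for each $\delta>0$. The same holds for left pairs.

Let $H(e)$ be the supremum of $0$ and the weights of all pairs $(\rho,e)$. Then
$H$ is upper semicontinuous, and the supremum is attained when $H(e)>0$. A pair of
weight $H(e)>0$ is called \emph{extremal}.

\begin{lem}\label{l:hH}
$h\le H$.
\end{lem}

\begin{proof}
Let $h(e)>0$. By \eqref{e:key} there are $c_j$ and $r_j\to\infty$ with
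\[
\liminf r_j^{-1}\log|N(c_j,r_j\bar e)|\ge h(e).
\]
Let $\rho_j=(c_j,u_j)$ be the assigned rays. We may assume
$\rho_j\to\rho=(c,u)$.

Compare $N(c_j,\lambda)$ with $\nu_{\rho_j}^+(\lambda)$ if $y(u_j)>0$, and
otherwise with the integral along $\rho_j$ itself, which is bounded. The
difference is a bounded multiple of $e^{-\lambda c_j}\Psi(\lambda)$. Lemma
\ref{l:nu}(\textit c) then gives $h(e)\le\max(0,h(e)-y(c))$, so $y(c)\le0$.

For large $j$ we thus have $y(c_j)<d/2$. If $y(u_j)\le0$, then $\rho_j$ misses $L$
and $N(c_j,\lambda)$ is bounded. So $y(u_j)>0$ for large $j$. By symmetry we may
assume that $\rho_j$ meets the line $y=d/2$ at a point with $x>0$. The path of
$\nu^+_{\rho_j}$ then meets this line only where $x>0$, and below the line it
misses $L$. It therefore crosses $L$ equally often in both directions, and
$N(c_j,\lambda)=\nu^+_{\rho_j}(\lambda)$. Hence $h^+(\rho,e)\ge h(e)$.

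As in \eqref{e:slope}, $s(u_j)\ge-2/d$. So $y(u)=0$ would imply $e=iu$, contrary
to Lemma \ref{l:nu}(\textit a). Thus $y(u)>0$. A radial ray pointing upward has
$y(c_j)\ge d\,y(u_j)$, so $\rho_j\in\mathscr R_0$ for large $j$. Finally, $\rho$
avoids the disc $|z|<d$, so it meets $y=0$ on the same side of $L$ as it meets
$y=d/2$. Hence $(\rho,e)$ is a right pair.
\end{proof}

Extend $H$ to be positively homogeneous.

\begin{lem}\label{l:Q}
$H$ is the support function of a compact convex set $Q$. To each extremal right
pair $(\rho,e)$ there corresponds a point $b\in Q$ with $y(b)=H(e)$ and
$s(b)\ge s(u)$. If $y(c)=0$, then $s(b)>s(u)$. If $y(c)<0$, then $b$ is the point
$q$ of Lemma \ref{l:nu}. The same holds for left pairs, with the inequalities for
$s$ reversed.
\end{lem}

\begin{proof}
Take $q$ from Lemma \ref{l:nu}(\textit b), so that $y(q)=H(e)$ and
$s(q)\ge s(u)$. If $y(c)<0$, put $b=q$. Then $(\rho,e')$ is a right pair for $e'$
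near $e$, and so $H(e')\ge\ip{e'}b$. If $y(c)=0$, put $b=q+c$. Then $s(b)>s(q)$
because $x(c)>0$. For $e'$ near $e$, Lemmas \ref{l:nu}(\textit c) and \ref{l:hH}
give
\[
0<\ip{e'}q\le h^+(\rho,e')\le H(e')-\ip{e'}c,
\]
and again $H(e')\ge\ip{e'}b$.

So at every point $H$ is touched from below, locally, by a linear function. Where
$H=0$ we use the zero function. An upper semicontinuous function with this
property is convex on each segment. Otherwise, after an affine function is
subtracted, it has an interior maximum exceeding its values at the ends, and the
property fails at the last point where this maximum is attained. Hence $H$ is a
support function, and $b\in Q$ because $b$ is a subgradient.
\end{proof}

We need one property of the faces $Q_e=\{b\in Q:\ip eb=H(e)\}$. Suppose $H(e)>0$,
$b\in Q_e$, and $b'\in Q_{e'}$, where $e'$ is slightly clockwise from $e$. In the
coordinates of $e$, for some small $\tau>0$,
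\[
y(b')\le y(b),\qquad y(b')(1+\tau s(b'))\ge y(b)(1+\tau s(b)).
\]
Therefore
\begin{equation}\label{e:mono}
s(b')\ge s(b),\quad\text{with equality only if }b'=b .
\end{equation}
If $e'$ is slightly counterclockwise from $e$, the inequality is reversed.

\begin{proof}[Proof of Theorem \ref{t:zero}]
By Lemma \ref{l:hH} it suffices to show that $H=0$. Suppose not. Let $E_+$ be the
set of those $e$ that occur in an extremal right pair. By symmetry we may assume
that $E_+$ is nonempty. It is relatively closed in $\{H>0\}$.

\emph{Step 1. If $e\in E_+$, then all directions slightly clockwise from $e$ lie
in $E_+$.} Let $(\rho,e)$ be an extremal right pair, with point $b$. If the claim
fails, there are $e_n\notin E_+$ tending to $e$ from the clockwise side. They
occur in extremal left pairs $(\rho_n,e_n)$, with points $b_n$. We may assume that
these pairs converge to a left pair $(\rho',e)$. By Lemma \ref{l:Q} and
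\eqref{e:mono},
\begin{equation}\label{e:chain}
s(u_n)\ge s(b_n)\ge s(b)\ge s(u).
\end{equation}
If $y(c)=0$, the last inequality is strict. Then $s(u')>s(u)$, which contradicts
\eqref{e:N}. If $y(c)<0$, then $(\rho,e_n)$ is a right pair for large $n$, and
\eqref{e:N} gives $s(u_n)\le s(u)$. So equality holds throughout \eqref{e:chain},
and $b_n=b=q$. But then $h^+(\rho,e_n)\ge\ip{e_n}{b_n}=H(e_n)$, so $e_n\in E_+$.
This is again a contradiction.

\emph{Step 2. $E_+$ is the whole circle.} For $e\in E_+$ and $0<\tau<d$, Lemma
\ref{l:Q} and \eqref{e:slope} give
\[
H(e-i\tau e)\ge y(b)+\tau x(b)\ge H(e)(1-\tau/d)>0 .
\]
So $H>0$ on a clockwise arc of fixed length starting at any point of $E_+$. Since
$E_+$ is closed in $\{H>0\}$, Step 1 shows that we never leave $E_+$ by turning
clockwise.

\emph{Step 3. A monotone area.} Now $H$ has a positive minimum on the circle, so
the extremal right pairs form a compact set. Their rays satisfy $\im\bar cu>0$.
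Since $\mathscr R_0$ is dense in $\mathscr R$, some
$\rho_*=(c_*,u_*)\in\mathscr R_0$ satisfies this inequality too. Let $Z$ be the
union of $\rho_*$ and the rays of all extremal right pairs. It is a closed set
disjoint from $\Omega$.

Let $z(e)$ be the first point of $Z$ on the positive $x$-axis of $e$, and put
\[
\Lambda(e)=|z(e)|\,H(e)=H(iz(e)).
\]
This function is lower semicontinuous. We show that it does not increase as $e$
turns counterclockwise.

Fix $e$. Take extremal right pairs $(\rho_n,e_n)$ with $e_n\to e$ from the
counterclockwise side, converging to an extremal right pair $(\rho',e)$. For every
$b\in Q_e$ we have $s(b)\ge s(b_n)\ge s(u_n)$, and so $s(b)\ge s(u')$.

Let $\rho_0=(c_0,u_0)$ be one of the rays making up $Z$ that passes through
$z=z(e)$. We take $\rho_0=\rho'$ if possible. Since
$\im\bar zu_0=\im\bar c_0u_0>0$, this ray points upward. By \eqref{e:N},
$s(u_0)\le s(u')$. Therefore
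\[
\ip{iu_0}b=y(u_0)\,y(b)\,(s(u_0)-s(b))\le0\qquad(b\in Q_e).
\]
The maximum of the left side over $Q_e$ is the derivative of $H$ at $iz$ in the
direction $iu_0$. Let $e_t$ be the unit vector in the direction of $i(z+tu_0)$. It
turns counterclockwise with nonzero speed, and $z+tu_0\in Z$ for $t>0$. Hence
\[
\Lambda(e_t)\le H(iz+itu_0)\le\Lambda(e)+o(t)\qquad(t\to0+).
\]
A lower semicontinuous function whose right Dini derivatives are everywhere
nonpositive is nonincreasing. Being nonincreasing around the circle, $\Lambda$ is
a constant $\Lambda_0$.

The bounded convex domain $S=\{z:H(iz)<\Lambda_0\}$ thus contains $0$, is disjoint
from $Z$, and has its boundary in $Z$. It follows that $\Omega\subset S$. By the
definition of $\mathscr R_0$, we have $tc_*\in\Omega$ for some $t>1$. So
$c_*\in S$, although $c_*\in Z$. This contradiction proves the theorem, and with
it Theorem A.1.
\end{proof}

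\begin{thebibliography}{99}
\bibitem{ABBH} A. Aleman, A. Baranov, Yu. Belov, and H. Hedenmalm,
\emph{Backward shift and nearly invariant subspaces of Fock-type spaces},
Int. Math. Res. Not. (2022).
\bibitem{AC} A. Aleman and J. A. Cima, \emph{An integral operator on $H^p$ and
Hardy's inequality}, J. Anal. Math. 85 (2001), 157--176.
\bibitem{AK1} A. Aleman and B. Korenblum, \emph{Derivation-invariant subspaces of
$C^\infty$}, Comput. Methods Funct. Theory 8 (2008), 493--512.
\bibitem{AK2} A. Aleman and B. Korenblum, \emph{Volterra invariant subspaces of
$H^p$}, Bull. Sci. Math. 132 (2008), 510--528.
\bibitem{Av} E. Avelin, \emph{Invariant subspaces for integration and
differentiation on convex domains}, arXiv:2611.16734 (2026).
\bibitem{E} J. \'Ecalle, \emph{Les fonctions r\'esurgentes}, Publ. Math. d'Orsay,
1981.
\bibitem{K} W. Kaplan, \emph{Close-to-convex schlicht functions}, Michigan Math.
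J. 1 (1952), 169--185.
\bibitem{L} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc.,
1996.
\bibitem{Lw} Z. Lewandowski, \emph{Sur l'identit\'e de certaines classes de
fonctions univalentes I, II}, Ann. Univ. Mariae Curie-Sk{\l}odowska Sect. A 12
(1958), 131--146; 14 (1960), 19--46.
\bibitem{M} J. Milnor, \emph{On the total curvature of knots}, Ann. of Math. 52
(1950), 248--257.
\bibitem{P} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps},
Springer, 1992.
\bibitem{TW} B. A. Taylor and D. L. Williams, \emph{Ideals in rings of analytic
functions with smooth boundary values}, Canad. J. Math. 22 (1970), 1266--1283.
\bibitem{W} N. M. Wigley, \emph{The Duhamel product of analytic functions}, Duke
Math. J. 41 (1974), 211--217.
\end{thebibliography}
\end{document}
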